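# Graphs with the Same Cut-Rank Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *cut-rank function* of a graph records the rank of every cut of its adjacency matrix. It underlies rank-width and is preserved by *local complementation*. Bouchet conjectured that it determines a graph up to local complementation, and Fon-Der-Flaass found a counterexample. We settle how much it does determine. We prove that the largest number of pairwise locally inequivalent $n$-vertex graphs sharing a cut-rank function is $2^{\Theta(n^2)}$, even among graphs of linear rank-connectivity. We then show that deciding whether two graphs have the same cut-rank function is coNP-complete. This holds even if the first graph is bipartite, the second has one more edge, and both have rank-connectivity $\Omega(\sqrt n)$. The basic constructions also apply to edge-coloured graphs over any finite field. Finally, we prove that Bouchet's conjecture holds for all but an exponentially small fraction of graphs.

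## 1 Introduction

The *cut-rank function* of a graph $G$ maps each set $X$ of vertices to the rank, over $\mathbb F_2$, of the adjacency matrix between $X$ and its complement. It is the function from which Oum and Seymour defined *rank-width* [14]. It also has a physical meaning: its value on $X$ is the entanglement entropy of the *graph state* of $G$ across the corresponding cut [9]. For this reason, graphs with the same cut-rank function are sometimes called *marginal equivalent* [3].

*Locally equivalent* graphs have the same cut-rank function [13], and Bouchet conjectured the converse (see [7]). The two relations do have much in common:

- they coincide on bipartite graphs, because a connected binary matroid is determined up to duality by its connectivity function [15], and this function is essentially the cut-rank function of a fundamental graph [13];
- on graphs with at most eight vertices, ranks of cuts suffice to separate the classes of graph states [18].

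The conjecture is nevertheless false. Fon-Der-Flaass gave a counterexample formed by two labellings of the Petersen graph [7].

This example leaves three questions open. The first is how many local equivalence classes can share a cut-rank function, and whether connectivity limits their number. There is a precedent for such a limit: over a fixed prime field, a $4$-connected matroid has boundedly many inequivalent representations [8]. The second is whether equality of cut-rank functions can be tested in polynomial time, as local equivalence can [2]. The third is whether the conjecture holds for a typical graph. We know of no earlier answer to any of them, and we answer all three.

We first associate a family of graphs with every linear code, and compute their cut-rank functions. When the code is *intersecting*, all the graphs of the family have the same function. We obtain $2^{\Omega(n^2)}$ classes of $n$-vertex graphs with one cut-rank function and with rank-connectivity $\Omega(n)$. The order of the exponent is best possible. More precisely, we place its leading constant between $0.0215$ and $0.4785$.

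We then prove that equality of cut-rank functions is coNP-complete. By [2, 15], the problem is polynomial for two bipartite graphs, and we show that it becomes hard as soon as one edge is added. Hence, unless $\mathrm{NP}=\mathrm{coNP}$, no system of efficiently verifiable operations connects all graphs with the same cut-rank function in polynomially many steps.

On the positive side, a random graph is determined by its cut-rank function, up to local equivalence, with probability $1-2^{-\Theta(n)}$.

Our proofs use several known ideas. Edge-coloured graphs are handled through the $\sigma$-symmetric matrices of Kanté and Rao [10]. The random construction of intersecting codes is due to Komlós (see [5]), and dual BCH codes are used as intersecting codes in [6]. Vectors of minimal support, whose supports can be read from the cut-rank function, are a standard tool for graph states [4, 17].

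The paper is organised as follows. Section 2 fixes the notation and recalls the linear description of local equivalence. In Section 3 we count the graphs with a given cut-rank function. The recognition problem is studied in Section 4, and random graphs in Section 5. Section 6 lists some remaining questions.

## 2 Preliminaries

We write $\mathbb F$ for a finite field and $q$ for its order. Vectors are row vectors. For a matrix $M$, we denote by $M[X,Y]$ its sub-matrix with rows in $X$ and columns in $Y$, and by $\operatorname{rk}M$ its rank. The *support* $\operatorname{supp}x$ of a vector is the set of its non-zero coordinates. The support of a subspace is the union of the supports of its vectors.

A *code* on a finite set $V$ is a subspace $C$ of $\mathbb F^V$. For $X\subseteq V$, we let $C_X$ be the space of codewords with support in $X$. Each element of $V$ defines a linear form on $C$, and $\langle X\rangle$ denotes the span of the forms defined by the elements of $X$. With $Y:=V\setminus X$, we have $\dim C_X=\dim C-\dim\langle Y\rangle$. We let

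$$\lambda_C(X):=\dim C-\dim C_X-\dim C_Y=\dim\big(\langle X\rangle\cap\langle Y\rangle\big).$$

An *information set* is a subset of $V$ whose forms are a basis of the dual space $C^*$. A code is *intersecting* if the supports of any two non-zero codewords meet.

### 2.1 Cut-Rank Functions of Edge-Coloured Graphs

The following notions are those of [10]. An involution $\sigma$ of $\mathbb F$ is a *sesqui-morphism* if $\theta:a\mapsto\sigma(a)/\sigma(1)$ is a field automorphism. Both maps are applied to vectors and matrices entry by entry. A matrix $M$ is *$\sigma$-symmetric* if $M^T=\sigma(M)$.

**Definition 2.1 (Cut-rank function).** A *$\sigma$-symmetric graph* $G$ on $V$ is given by a $\sigma$-symmetric matrix $M_G$ indexed by $V$, with zero diagonal. Its non-zero entries are the colours of the edges. The *cut-rank function* of $G$ is
$$\rho_G(X):=\operatorname{rk}M_G[X,V\setminus X].$$
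We say that $G$ has *rank-connectivity at least $k$* if $\rho_G(X)\ge\min\{|X|,|V\setminus X|,k\}$ for all $X\subseteq V$.

Undirected graphs are the case $\mathbb F=\mathbb F_2$, with $\sigma$ the identity. Graphs are labelled, and cut-rank functions are compared on a common vertex set.

### 2.2 Local Equivalence of Undirected Graphs

*Local complementation* at a vertex exchanges edges and non-edges among its neighbours. Two graphs are *locally equivalent* if a sequence of such operations transforms one into the other.

Let $K:=\mathbb F_2^2$. For an undirected graph $G$ on a set $V$ of $n$ vertices, we let
$$L(G):=\big\{\big((a_v,(aM_G)_v)\big)_{v\in V}\ \big|\ a\in\mathbb F_2^V\big\}\subseteq K^V .$$
This space has dimension $n$ and determines $G$. Supports and the notation $L(G)_X$ are defined as for codes. The vector given by $a$ has its support in $X$ exactly when $a$ vanishes outside $X$ and lies in the left kernel of $M_G[X,V\setminus X]$. Hence
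$$\dim L(G)_X=|X|-\rho_G(X).\tag{1}$$

**Theorem 2.2 ([1, 16]).** *Two undirected graphs $G$ and $H$ on $V$ are locally equivalent if and only if there are $g_v\in GL(K)$, for $v\in V$, such that $(x_v)_v\mapsto(g_vx_v)_v$ maps $L(G)$ onto $L(H)$.*

In particular, a local equivalence class contains at most $6^n$ graphs. We will use the next lemma in both counting arguments.

**Lemma 2.3.** *Let $x_1,\dots,x_j\in K^V$ be linearly independent. At most $2^{\binom{n-j}2}$ undirected graphs $G$ on $V$ satisfy $x_1,\dots,x_j\in L(G)$.*

*Proof.* Let $G$ be such a graph, and let $a_i\in\mathbb F_2^V$ be the vector of first coordinates of $x_i$. Since $x_i$ depends linearly on $a_i$, the vectors $a_1,\dots,a_j$ are independent. If $G'$ is another such graph, then $M_G-M_{G'}$ is an alternating form whose radical contains $a_1,\dots,a_j$. It is therefore given by an alternating form on a space of dimension $n-j$, and there are $2^{\binom{n-j}2}$ of these. ∎

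## 3 Counting Graphs with a Given Cut-Rank Function

In this section we fix $\mathbb F$ and a sesqui-morphism $\sigma$. The graphs associated with a code are defined in Section 3.1. We use them in Section 3.2 to build large families with a common cut-rank function. Section 3.3 specialises the result to undirected graphs and gives an upper bound.

### 3.1 Graphs Associated with a Code

**Definition 3.1 (Graphs of a code).** Let $C$ be a code on $V$ with an information set $B$, and let $D:=V\setminus B$. Let $P$ be the matrix such that $x_D=x_BP$ for all $x\in C$. For a $\sigma$-symmetric matrix $Q$ on $B$ with zero diagonal, $G(C,B,Q)$ is the graph whose matrix, in the order $B,D$, is
$$\begin{pmatrix}Q&P\\ \sigma(P)^T&0\end{pmatrix}.$$

The graph $G(C,B,0)$ is bipartite. The others are obtained from it by adding edges inside $B$, and the following proposition describes their effect.

**Proposition 3.2.** *Let $G:=G(C,B,Q)$ and let $(X,Y)$ be a bipartition of $V$. Let $\beta_X$ be the sesquilinear pairing on $C_X\times C_Y$ defined by $\beta_X(x,y):=x_B\,Q\,\theta(y_B)^T$. Then*
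$$\rho_G(X)=\lambda_C(X)+\operatorname{rk}\beta_X .$$

*Proof.* Write $B_X$ for $B\cap X$, and define $B_Y$, $D_X$ and $D_Y$ similarly. Then
$$M_G[X,Y]=\begin{pmatrix}Q_0&P_1\\ P_2&0\end{pmatrix},$$
where $Q_0:=Q[B_X,B_Y]$, $P_1:=P[B_X,D_Y]$ and $P_2:=\sigma(P[B_Y,D_X])^T$. Let
$$N_1:=\{a\mid aP_1=0\},\qquad N_2:=\{b\mid P_2b^T=0\}.$$

We use a standard rank identity for such matrices [12]. Choose a basis of $\mathbb F^{B_X}$ that ends with a basis of $N_1$, and a basis of $\mathbb F^{B_Y}$ that ends with a basis of $N_2$. In these bases, column operations using $P_1$ clear the first $\operatorname{rk}P_1$ rows of $Q_0$. Row operations using $P_2$ clear its first $\operatorname{rk}P_2$ columns. So $\rho_G(X)$ equals $\operatorname{rk}P_1+\operatorname{rk}P_2$ plus the rank of the pairing $(a,b)\mapsto aQ_0b^T$ on $N_1\times N_2$.

A codeword lies in $C_X$ exactly when it vanishes on $B_Y$ and its restriction to $B_X$ lies in $N_1$. Thus $x\mapsto x_{B_X}$ is an isomorphism from $C_X$ to $N_1$. In the same way, since $\sigma=\sigma(1)\theta$, the map $y\mapsto\theta(y_{B_Y})$ is a semilinear isomorphism from $C_Y$ to $N_2$. These maps identify the pairing with $\beta_X$. They also give
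$$\operatorname{rk}P_1+\operatorname{rk}P_2=(|B_X|-\dim C_X)+(|B_Y|-\dim C_Y)=\lambda_C(X).\qquad∎$$

**Corollary 3.3.**

1. *The cut-rank function of $G(C,B,0)$ is $\lambda_C$. That of $G(C,B,Q)$ is at least $\lambda_C$.*
2. *If $C$ is intersecting, then $G(C,B,Q)$ has cut-rank function $\lambda_C$ for every $Q$.*
3. *Suppose that $Q$ consists of a single edge $uv$. Then the cut-rank function of $G(C,B,Q)$ differs from $\lambda_C$ if and only if there are $x,y\in C$ with disjoint supports such that $x_u\ne0$ and $y_v\neq0$.*

*Proof.* The first statement is immediate. For the second, one of $C_X$ and $C_Y$ is always zero.

For the third, we have
$$\beta_X(x,y)=x_uQ[u,v]\,\theta(y_v)+x_vQ[v,u]\,\theta(y_u).$$
If this is non-zero, then $(x,y)$ or $(y,x)$ is a pair as required. Conversely, given such a pair, take $X:=\operatorname{supp}x$. The first term is non-zero and the second vanishes. ∎

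### 3.2 Large Families with a Common Cut-Rank Function

We let $R_q:=1-\frac12\log_q(2q-1)$. This number is positive, since $2q-1<q^2$.

**Theorem 3.4.** *For each $R$ with $0<R<R_q$ there is $\delta>0$ with the following property. For all large $n$, there are $q^{\binom{\lfloor Rn\rfloor}2}$ $\sigma$-symmetric graphs on $\{1,\dots,n\}$ that have the same cut-rank function and have rank-connectivity at least $\delta n$.*

*Proof.* Let $k:=\lfloor Rn\rfloor$ and $t:=\lceil\delta n\rceil$. Let $\Gamma$ be a uniformly random $k\times n$ matrix over $\mathbb F$. We bound the probabilities of three events.

- The rows of $\Gamma$ are dependent with probability at most $q^{k-n}$.
- For independent $a,b\in\mathbb F^k$, the vectors $a\Gamma$ and $b\Gamma$ are independent and uniform. Their supports are disjoint with probability $((2q-1)/q^2)^n=q^{-2R_qn}$. So some such pair has disjoint supports with probability at most $q^{2k-2R_qn}$.
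- Some $t$ columns are dependent with probability at most $\binom nt q^{t-k}$.

If $\delta$ is small enough, all three bounds tend to zero. Fix $\Gamma$ for which none of the events occurs, and let $C$ be its row space. Proportional non-zero codewords have the same support, so $C$ is an intersecting code of dimension $k$.

Choose an information set $B$. By Corollary 3.3, the $q^{\binom k2}$ graphs $G(C,B,Q)$ all have cut-rank function $\lambda_C$. For a bipartition $(X,Y)$, we may assume that $C_X=0$. Then $\langle Y\rangle=C^*$, and hence $\lambda_C(X)=\dim\langle X\rangle\ge\min\{|X|,t\}$. ∎

### 3.3 Specialisations to Graphs

**Undirected Graphs.** Let $f(n)$ be the largest number of pairwise locally inequivalent undirected graphs on $\{1,\dots,n\}$ with the same cut-rank function. We write $R_2=1-\frac12\log_23=0.2075\ldots$ as above.

**Theorem 3.5 (Number of Classes).** *We have*
$$\Big(\frac{R_2^2}{2}-o(1)\Big)n^2\ \le\ \log_2f(n)\ \le\ \Big(\frac{1-R_2^2}{2}+o(1)\Big)n^2 .$$
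*Moreover, for every $c<R_2^2/2$ and all large $n$, there are $2^{cn^2}$ graphs on $\{1,\dots,n\}$ with the same cut-rank function and with rank-connectivity $\Omega(n)$, none of which is locally equivalent to an isomorphic copy of another.*

*Proof.* By Theorem 2.2, a graph is locally equivalent to an isomorphic copy of at most $6^nn!=2^{o(n^2)}$ graphs on its vertex set. The lower bound and the last statement therefore follow from Theorem 3.4.

For the upper bound, fix a cut-rank function $\rho$ and let $\nu(X):=|X|-\rho(X)$. Every set of $\lfloor n/2\rfloor+1$ vertices has $\nu>0$. Let $j:=\lfloor R_2n\rfloor$. For $i=1,\dots,j$ in turn, choose a set of $\lfloor n/2\rfloor+1$ vertices avoiding $v_1,\dots,v_{i-1}$. Inside it, choose a minimal set $S_i$ with $\nu(S_i)>0$, and pick $v_i\in S_i$. These choices depend only on $\rho$.

Let $\rho_G=\rho$. By (1) and the minimality of $S_i$, the space $L(G)$ contains a vector $x_i$ with support exactly $S_i$. The vector $x_i$ is non-zero at $v_i$, where all later ones vanish. So $x_1,\dots,x_j$ are independent.

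There are at most $3^{j(n/2+1)}$ choices for these vectors. By Lemma 2.3, at most $3^{j(n/2+1)}2^{\binom{n-j}2}$ graphs have cut-rank function $\rho$. As $\frac12\log_23=1-R_2$, the logarithm of this number is
$$\Big(R_2(1-R_2)+\tfrac12(1-R_2)^2+o(1)\Big)n^2=\Big(\frac{1-R_2^2}{2}+o(1)\Big)n^2.\qquad∎$$

**Directed and Oriented Graphs.** In [10], directed graphs are identified with the $\sigma$-symmetric graphs over $\mathbb F_4$ for $\sigma(a)=a^2$. Oriented graphs are identified with those over $\mathbb F_3$ for $\sigma(a)=-a$. In both cases, Theorem 3.4 gives $2^{\Omega(n^2)}$ graphs with a common cut-rank function.

## 4 Recognising Equal Cut-Rank Functions

We prove the hardness result for all finite fields in Section 4.1. In Section 4.2 we show that, for undirected graphs, it persists under a strong connectivity assumption.

### 4.1 Adding a Single Edge

**Theorem 4.1.** *For every finite field and every sesqui-morphism $\sigma$, it is coNP-complete to decide whether two $\sigma$-symmetric graphs $G$ and $H$ have the same cut-rank function. This remains true when $G$ is bipartite and $H$ is obtained from $G$ by adding one edge.*

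It is convenient to describe a code by a space $Z$ and a list of linear forms spanning $Z^*$. The codeword of $x\in Z$ lists the values of the forms at $x$. Given two forms $u$ and $v$ of the list, we call $(x,y)\in Z^2$ a *disjoint pair* if $u(x)\neq0$, $v(y)\ne0$, and every form of the list vanishes at $x$ or at $y$. A disjoint pair satisfies $v(x)=u(y)=0$.

**Lemma 4.2.** *From a 3-CNF formula $\varphi$ one can construct in polynomial time a code with two linearly independent forms $u$ and $v$, such that a disjoint pair exists if and only if $\varphi$ is satisfiable.*

*Proof.* We introduce unknowns $u$ and $v$, an unknown $w_i$ for each variable $i$, and an unknown $s_o$ for each occurrence $o$ of a literal. Let $Z$ be the solution space of the equations
$$\sum_{o\in c}s_o=u\qquad\text{for each clause }c .$$
For an occurrence $o$ of the variable $i$, let $p_o:=v-w_i$ if $o$ is positive, and $p_o:=w_i$ if $o$ is negative. The list of forms is
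$$u,\qquad v,\qquad w_i,\qquad v-w_i,\qquad s_o,\qquad u-s_o,\qquad s_o+p_o ,$$
for all $i$ and $o$. It contains all the unknowns, so it spans $Z^*$. The forms $u$ and $v$ are independent on $Z$.

Suppose that $\varphi$ has a satisfying assignment, and select one true occurrence in each clause. Define $x$ by $u=1$, by $s_o=1$ on the selected occurrences, and by $0$ on all other unknowns. Define $y$ by $v=1$, by $w_i=1$ on the true variables, and by $0$ on all other unknowns.

The forms $v$, $w_i$ and $v-w_i$ vanish at $x$. The forms $u$, $s_o$ and $u-s_o$ vanish at $y$. The form $s_o+p_o$ vanishes at $x$ if $o$ is not selected, and at $y$ if $o$ is true. So $(x,y)$ is a disjoint pair.

Conversely, let $(x,y)$ be a disjoint pair. Since $v(y)\ne0$, one of $w_i$ and $v-w_i$ is non-zero at $y$, and hence vanishes at $x$. As $v(x)=0$, we get $w_i(x)=0$ in both cases. Symmetrically, $s_o(y)=0$ for all $o$. The form $s_o+p_o$ therefore takes the values $s_o(x)$ at $x$ and $p_o(y)$ at $y$.

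Declare the variable $i$ true when $w_i(y)\neq0$. Since $u(x)\ne0$, every clause contains an occurrence $o$ with $s_o(x)\ne0$. For this occurrence we have $p_o(y)=0$. If $o$ is a positive occurrence of $i$, then $w_i(y)=v(y)\neq0$. If it is negative, then $w_i(y)=0$. In both cases $o$ is true. ∎

*Proof of Theorem 4.1.* A set $X$ with $\rho_G(X)\neq\rho_H(X)$ can be checked in polynomial time, so the problem is in coNP.

Let $C$ be the code of Lemma 4.2, and extend $\{u,v\}$ to an information set $B$. Let $G:=G(C,B,0)$, and let $H$ be obtained by adding an edge $uv$. By Corollary 3.3, we have $\rho_G=\rho_H$ if and only if $\varphi$ is unsatisfiable. ∎

### 4.2 A Specialisation to Highly Connected Graphs

We now work over $\mathbb F_2$.

**Theorem 4.3.** *It is coNP-complete to decide whether a bipartite graph $G$ on $n$ vertices and a graph $G+uv$ have the same cut-rank function, even when both have rank-connectivity at least $\sqrt n/17$.*

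We will combine the code of Lemma 4.2 with a dual BCH code, which adds connectivity and creates no new disjoint pair. We first collect the properties that we need.

Let $m\ge2$, and let $N=2^e$ be the least power of two with $N\ge144m^2$. Let $Z':=(\mathbb F_N)^m$, viewed as a binary space of dimension $em$. For $a\in\mathbb F_N^*$, define a linear form on $Z'$ by
$$\ell_a(z):=\operatorname{Tr}\Big(\sum_{i=1}^mz_ia^{2i-1}\Big),$$
where $\operatorname{Tr}$ is the trace to $\mathbb F_2$. The following are the BCH bound and the Carlitz–Uchiyama bound.

**Proposition 4.4 ([11, Chapter 9]).** *Any $2m$ of the forms $\ell_a$ are linearly independent. For $z\neq0$, the number $w(z)$ of elements $a$ with $\ell_a(z)=1$ satisfies $|w(z)-N/2|\le(m-1)\sqrt N$.*

**Lemma 4.5.** *One can compute in time polynomial in $m$ a partition $(A_0,\dots,A_m)$ of $\mathbb F_N^*$ such that:*

1. *for all non-zero $z,z'\in Z'$, some $a\in A_0$ has $\ell_a(z)=\ell_a(z')=1$;*
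2. *the forms indexed by $A_1$ span $(Z')^*$, and so do those indexed by $A_2$;*
3. *$|A_i|\ge m+1$ for $1\le i\le m$.*

*Proof.* For distinct non-zero $z$ and $z'$, the number of $a$ with $\ell_a(z)=\ell_a(z')=1$ is
$$\tfrac12\big(w(z)+w(z')-w(z+z')\big)\ \ge\ \frac N4-\frac32(m-1)\sqrt N\ \ge\ \frac N8 .$$
The same lower bound holds when $z=z'\neq0$. So, after the removal of fewer than $N/8$ indices, the remaining forms still have property (1). In particular, they still span $(Z')^*$.

Let $A_1$ index a basis, and let $A_2$ index a basis disjoint from $A_1$. Let $A_3,\dots,A_m$ be further disjoint sets of size $m+1$, and let $A_0$ be the rest. Since $N<288m^2$, we have $e\le8m$. The number of indices outside $A_0$ is thus at most $2em+m^2\le17m^2<N/8$, which justifies these choices. ∎

*Proof of Theorem 4.3.* Let $Z$ and the forms $f_1=u$, $f_2=v$, $f_3,\dots,f_m$ be given by Lemma 4.2, and let $f_0:=0$. We define a code $C$ on the space $Z\oplus Z'$. Its forms are $u$, $v$, and
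$$h_a:=f_i+\ell_a\qquad\text{for }0\le i\le m\text{ and }a\in A_i .$$
The forms indexed by $A_0$ span $(Z')^*$, so the whole list spans $(Z\oplus Z')^*$. Its length is $n=N+1\le288m^2$, and hence $m\ge\sqrt n/17$.

We first compare disjoint pairs. If $(x,y)$ is one for the original code, then $((x,0),(y,0))$ is one for $C$.

Conversely, let $((x,z),(y,z'))$ be a disjoint pair for $C$. By Lemma 4.5(1), we have $z=0$ or $z'=0$. Suppose that $z'=0$. For $a\in A_2$ we then have $h_a(y,0)=v(y)=1$, so
$$0=h_a(x,z)=v(x)+\ell_a(z)=\ell_a(z).$$
By Lemma 4.5(2), this gives $z=0$. The case $z=0$ is symmetric, using $A_1$. Thus $z=z'=0$. Since every $A_i$ is non-empty, $(x,y)$ is a disjoint pair for the original code.

It remains to bound the connectivity. Any $m+1$ forms of $C$ are independent. Indeed, restricting a dependency to $Z'$ shows, by Proposition 4.4, that it involves only $u$ and $v$, which are independent.

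Let $(X,Y)$ be a bipartition of the coordinates. One of $A_0\cap X$ and $A_0\cap Y$ spans $(Z')^*$. Otherwise, two non-zero vectors annihilated by these two sets would contradict Lemma 4.5(1). We may therefore assume that $(Z')^*\subseteq\langle Y\rangle$. There are two cases.

**Case 1.** Some $A_i$ with $i\geq1$ is contained in $X$. Take distinct $a_0,\dots,a_m\in A_i$. The $m$ differences $h_{a_j}-h_{a_0}$ are independent and lie in $\langle X\rangle\cap(Z')^*$. So $\lambda_C(X)\ge m$.

**Case 2.** The set $Y$ meets every $A_i$ with $i\ge1$. Then $\langle Y\rangle$ contains every $f_i$, and is the whole dual space. So $\lambda_C(X)=\dim\langle X\rangle\ge\min\{|X|,m\}$.

Let $B$ be an information set containing $u$ and $v$, and let $G:=G(C,B,0)$. By Corollary 3.3, both $G$ and $G+uv$ have rank-connectivity at least $m$. They have the same cut-rank function if and only if $\varphi$ is unsatisfiable. ∎

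## 5 The Cut-Rank Function of a Random Graph

In this section all graphs are undirected. We say that $G$ is *determined by its cut-rank function* if every graph $H$ with $\rho_H=\rho_G$ is locally equivalent to $G$. The main result of the section is the following.

**Theorem 5.1.** *For all large $n$, a uniformly random graph on $n$ vertices is determined by its cut-rank function with probability at least $1-2^{-n/250}$.*

We give a deterministic sufficient condition in Section 5.1, and verify it for random graphs in Section 5.2.

### 5.1 A Sufficient Condition

Let $t\ge2$, and partition $V$ into $2t$ non-empty *blocks*. We let $\mathcal S_j$ be the family of unions of $j$ blocks.

**Definition 5.2 (Generic graphs).** A graph $G$ on $V$, with $L:=L(G)$, is *generic* for this partition if the following conditions hold.

- (G1) For all $T\in\mathcal S_{t-1}$ and $v\notin T$, we have $\rho_G(T\cup\{v\})=|T|+1$.
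- (G2) For all $S\in\mathcal S_{t+2}$ and all subspaces $U\subseteq L_S$ of dimension $1$ or $2$, we have $L_{\operatorname{supp}U}=U$.

We first draw two consequences of (G1).

**Lemma 5.3.** *Suppose that $G$ satisfies (G1).*

1. *If $S\in\mathcal S_{t+1}\cup\mathcal S_{t+2}$ and $v\in S$, then $x\mapsto x_v$ maps $L_S$ onto $K$.*
2. *The spaces $L_S$ with $S\in\mathcal S_{t+2}$ span $L$.*

*Proof.* The equality $\rho_G(X)=|X|$ says that the rows of $M_G[X,V\setminus X]$ are independent, so it passes from $X$ to its subsets. By (G1) and (1), we get
$$\dim L_S=2|S|-n\qquad\text{for all }S\in\mathcal S_j\text{ with }j\ge t+1.\tag{2}$$

For $S\in\mathcal S_{t+1}$ and $v\in S$, they also give $\dim L_{S\setminus\{v\}}=2|S|-n-2$. The space $L_{S\setminus\{v\}}$ is the kernel of $x\mapsto x_v$ on $L_S$, so this map is onto. A set in $\mathcal S_{t+2}$ that contains $v$ includes a set in $\mathcal S_{t+1}$ that contains $v$. This proves the first statement.

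Now let $S\in\mathcal S_j$ with $j\ge t+3$. Obtain $S_1$ and $S_2$ from $S$ by removing two different blocks, one for each. Since $L_{S_1}\cap L_{S_2}=L_{S_1\cap S_2}$, equation (2) gives
$$\dim(L_{S_1}+L_{S_2})=2\big(|S_1|+|S_2|-|S_1\cap S_2|\big)-n=\dim L_S .$$
Thus $L_S=L_{S_1}+L_{S_2}$. The second statement follows by induction on $j$, up to $j=2t$. ∎

**Proposition 5.4.** *Every generic graph is determined by its cut-rank function.*

*Proof.* Let $G$ be generic and let $\rho_H=\rho_G$. Write $L:=L(G)$ and $L':=L(H)$. By (1), we have $\dim L_X=\dim L'_X$ for all $X$. Call $x\in L$ *short* if $x\in L_S$ for some $S\in\mathcal S_{t+2}$.

Let $x$ be a non-zero short vector with support $X$. By (G2), $L_X=\{0,x\}$. Hence $L_{X'}=0$ for every proper subset $X'$ of $X$. It follows that $L'_X$ contains exactly one non-zero vector $x'$, and that $\operatorname{supp}x'=X$. We also let $0':=0$.

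We claim that $x\mapsto x'$ is linear on $L_S$ for each $S\in\mathcal S_{t+2}$. It suffices to consider distinct non-zero $x,y\in L_S$. Let $X:=\operatorname{supp}x\cup\operatorname{supp}y$. By (G2), $\dim L'_X=\dim L_X=2$. Again by (G2), the vectors $x$, $y$ and $x+y$ have pairwise different supports. So $x'$, $y'$ and $(x+y)'$ are the three non-zero vectors of $L'_X$, and their sum is zero. This proves the claim.

Let $S\in\mathcal S_{t+1}\cup\mathcal S_{t+2}$ and $v\in S$. The linear maps $x\mapsto x_v$ and $x\mapsto x'_v$ on $L_S$ have the same kernel, since $x$ and $x'$ have the same support. The first is onto $K$ by Lemma 5.3. There is therefore a unique $g_{S,v}\in GL(K)$ such that
$$x'_v=g_{S,v}\,x_v\qquad\text{for all }x\in L_S .$$

By uniqueness, $g_{S_0,v}=g_{S,v}$ whenever $v\in S_0\subseteq S$ with $S_0\in\mathcal S_{t+1}$ and $S\in\mathcal S_{t+2}$. Any two members of $\mathcal S_{t+2}$ containing $v$ can be transformed into each other by exchanging one block at a time, while keeping the block of $v$. So $g_{S,v}$ does not depend on $S$, and we denote it by $g_v$.

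The map $g:(x_v)_v\mapsto(g_vx_v)_v$ sends each short vector $x$ to $x'\in L'$. Short vectors span $L$ by Lemma 5.3, so $g(L)\subseteq L'$. Both spaces have dimension $n$, and hence $g(L)=L'$. We conclude by Theorem 2.2. ∎

### 5.2 Random Graphs Are Generic

*Proof of Theorem 5.1.* Take $t:=200$, and fix a partition into $400$ blocks whose sizes differ by at most one. The number of unions of blocks does not depend on $n$. By Proposition 5.4, it is enough to bound the probability that (G1) or (G2) fails.

For given $T$ and $v$, the matrix in (G1) is uniformly random, with $|T|+1$ rows and $n-|T|-1$ columns. Its rows are dependent with probability at most $2^{2|T|+2-n}=O(2^{-n/200})$. So (G1) fails with probability $O(n2^{-n/200})$.

Suppose that (G2) fails for a set $S$ and a subspace of dimension $j\in\{1,2\}$. Then $L_S$ contains independent vectors $x_1,\dots,x_{j+1}$ such that $x_{j+1}$ vanishes wherever $x_1,\dots,x_j$ all vanish.

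At each vertex of $S$, such a tuple has $4(4^j-1)+1$ possible values. This is $13$ for $j=1$, and $61$ for $j=2$. By Lemma 2.3, a given independent tuple lies in $L$ with probability at most
$$2^{\binom{n-j-1}2-\binom n2}\le2^{6-(j+1)n}.$$
Since $|S|\le0.505\,n+O(1)$, condition (G2) fails with probability
$$O\big(13^{0.505n}\,4^{-n}+61^{0.505n}\,8^{-n}\big).$$
We have $0.505\log_213<1.87$ and $0.505\log_261<2.9951$. The total probability of failure is thus $O(2^{-0.0049n})$, which is less than $2^{-n/250}$ for large $n$. ∎

**Remark 5.5.** The exceptional probability is $2^{-\Theta(n)}$. Fix two locally inequivalent graphs $G_0$ and $H_0$ on a set $W$ with the same cut-rank function. With probability $2^{-O(n)}$, the random graph induces $G_0$ on $W$ and has no edge leaving $W$. Replacing $G_0$ by $H_0$ then preserves the cut-rank function and changes the local equivalence class.

Local equivalence can be tested in polynomial time [2], so we get the following counterpart of Theorem 4.3.

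**Corollary 5.6.** *There is a polynomial-time algorithm that, for all but a $2^{-\Omega(n)}$ fraction of the $n$-vertex graphs $G$, correctly decides for every graph $H$ whether $\rho_H=\rho_G$.*

## 6 Conclusion

The cut-rank function determines almost every graph up to local equivalence. In the worst case it leaves $\Theta(n^2)$ bits undetermined, and comparing two such functions is coNP-complete. Neither phenomenon is caused by separations of small order. In the language of graph states, entanglement entropies classify almost all states, while deciding whether two given states have the same entropies is intractable unless $\mathrm P=\mathrm{NP}$.

We have determined the order of $\log f(n)$, but not its leading constant. Any family of binary intersecting codes of rate greater than $R_2$ would improve the lower bound of Theorem 3.5. We also do not know whether Theorem 4.3 holds with rank-connectivity linear in $n$, nor the complexity of deciding whether a given graph is determined by its cut-rank function.

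## References

[1] A. Bouchet. Graphic presentations of isotropic systems. *J. Combin. Theory Ser. B* 45 (1988) 58–76.

[2] A. Bouchet. An efficient algorithm to recognize locally equivalent graphs. *Combinatorica* 11 (1991) 315–329.

[3] A. Burchardt, J. de Jong and L. Vandré. Algorithm to verify local equivalence of stabilizer states. arXiv:2410.03961.

[4] N. Claudet and S. Perdrix. Covering a graph with minimal local sets. In *Proceedings of WG 2024*.

[5] G. Cohen and A. Lempel. Linear intersecting codes. *Discrete Math.* 56 (1985) 35–43.

[6] G. Cohen and G. Zémor. Intersecting codes and independent families. *IEEE Trans. Inform. Theory* 40 (1994) 1872–1881.

[7] D. G. Fon-Der-Flaass. Local complementations of simple and directed graphs. In *Discrete Analysis and Operations Research*, Kluwer, 1996, 15–34.

[8] J. Geelen and G. Whittle. Inequivalent representations of matroids over prime fields. *Adv. in Appl. Math.* 51 (2013) 1–175.

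[9] M. Hein, J. Eisert and H. J. Briegel. Multiparty entanglement in graph states. *Phys. Rev. A* 69 (2004) 062311.

[10] M. M. Kanté and M. Rao. The rank-width of edge-coloured graphs. *Theory Comput. Syst.* 52 (2013) 599–644.

[11] F. J. MacWilliams and N. J. A. Sloane. *The Theory of Error-Correcting Codes*. North-Holland, 1977.

[12] G. Marsaglia and G. P. H. Styan. Equalities and inequalities for ranks of matrices. *Linear and Multilinear Algebra* 2 (1974) 269–292.

[13] S. Oum. Rank-width and vertex-minors. *J. Combin. Theory Ser. B* 95 (2005) 79–100.

[14] S. Oum and P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B* 96 (2006) 514–528.

[15] P. D. Seymour. On the connectivity function of a matroid. *J. Combin. Theory Ser. B* 45 (1988) 25–30.

[16] M. Van den Nest, J. Dehaene and B. De Moor. Graphical description of the action of local Clifford transformations on graph states. *Phys. Rev. A* 69 (2004) 022316.

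[17] M. Van den Nest, J. Dehaene and B. De Moor. Local unitary versus local Clifford equivalence of stabilizer states. *Phys. Rev. A* 71 (2005) 062323.

[18] L. Vandré, J. de Jong, F. Hahn, A. Burchardt, O. Gühne and A. Pappa. Distinguishing graph states by the properties of their marginals. arXiv:2406.09956.
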